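\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Id}{{\rm Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assum}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotics of ESRF in high dimension]{Mean field limit of Ensemble Square Root Filters in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ensemble Square Root Filters are usually run with fewer members than state variables, whereas their mean field limits describe ensembles much larger than the dimension. We determine the limit of the Ensemble Transform Kalman Filter with mean-preserving random rotations for nonlinear, partially observed lattice signals, when the dimension $d$ and the ensemble size $M$ diverge with $d/M\to\gamma\in(0,\infty)$. The limit is again a transform filter, acting on a Hilbert space of ensemble coefficients. Sampling error survives in it as a common noise, and propagation of chaos holds conditionally. We obtain the exact limits of error and spread after any fixed number of cycles. For linear translation invariant models these are given by a closed recursion, which also holds without rotations and shows that the classical limit fails for every $\gamma>0$.
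\end{abstract}

\maketitle

\section{Introduction}
\noindent
Ensemble Square Root Filters (ESRF) estimate the state of a $d$-dimensional system
\begin{equation}\label{model}
X_k=B(X_{k-1})+CW_k,\qquad Y_k=HX_k+V_k
\end{equation}
from the observations $Y_1,\dots,Y_k$. They propagate $M$ members with the model and transform them so that their mean and covariance obey the Kalman update \cite{tippett}. The Ensemble Transform Kalman Filter (ETKF, \cite{bishop}) computes this transformation on the ensemble space, which makes it affordable when $M<d$.

For fixed $d$ and $M\to\infty$, Lange and Stannat \cite{LS} proved that the members converge to independent copies of a mean field process; see also \cite{legland,kwiatkowski}. They conclude with two open problems. One is to include the mean-preserving orthogonal transformations which may be applied to the ensemble, and which in practice are often drawn at random \cite{sakov}. The other is to find a mean field process for the ETKF in its direct form, reflecting its use with fewer members than state variables.

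Later work provides time-uniform estimates for linear models with $M>d$ \cite{delmoral} and Wasserstein propagation of chaos for nonlinear models \cite{jorgensen}. Results for $M<d$ bound the error when $M$ exceeds a multiple of an effective dimension, global or local \cite{majda,alghattas,cheng}, or of the number of observations \cite{sanz}. The sampling error of a single update is studied in \cite{furrer}, and for independent Gaussian members it can be computed with the random matrix methods used for ridge regression \cite{dobriban}. To our knowledge, no limit has been identified for a cycled nonlinear ensemble filter in a regime where the sampling error is as large as the quantities being estimated.

We identify this limit for $d/M\to\gamma$, with any $\gamma\in(0,\infty)$, and so address both problems of \cite{LS}. Theorem \ref{main} shows that the randomly rotated ETKF for a nonlinear lattice model converges to an explicitly constructed transform filter on a Hilbert space. No smallness is required of the nonlinearity, the noise or $\gamma$, and no stability or observability is assumed. Theorem \ref{linear} solves the linear translation invariant case by a closed recursion, with or without rotations.

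The main difficulty lies in the forecast step. The nonlinearity produces a matrix with dependent columns. This matrix enters all later gains, and the later means are fed back into the nonlinearity, so knowing its spectrum is not enough. Theorem \ref{equiv} shows that it may be replaced by a Gaussian matrix in any finite nonlinear computation. For spectra, such Gaussian equivalence principles are known in related models \cite{pennington,speicher}. Universality of nonlinear iterations has been proved for other classes of matrices, e.g.\ with independent entries \cite{wang,lovig}. Our proof transfers the interpolation and Stein kernel technique of \cite{nourdin} to the rotation group. The Gaussian matrices are then handled by the conditioning method of \cite{bolthausen,bayati}, in a form close to the tensor programs of \cite{yang}.

\subsection{Notation}
Put $n:=M-1$. We write $|x|$ and $|x|_\infty$ for the Euclidean and the maximum norm. On both $\R^d$ and $\R^n$ we also use $\langle x,y\rangle:=d^{-1}x^Ty$ and its norm $\|x\|$. For matrices, $\|A\|$ is the spectral and $\|A\|_F$ the Frobenius norm. The entrywise product is $\circ$. A \emph{Gaussian matrix} is a $d\times n$ matrix with i.i.d.\ $\mathcal N(0,1/n)$ entries.

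Limits of random quantities are in probability, and \emph{bounded} means bounded by a constant with probability tending to one. The symbol $\lesssim$ hides constants independent of $M$. An event is \emph{overwhelming} if its complement has probability $O(n^{-A})$ for all $A$. We write $y\prec y'$ if $\{y\le(\log n)^cy'\}$ is overwhelming for some $c$.

\section{Algorithms}\label{algo}

\subsection{The model}
The state is a field on a discrete $\nu$-dimensional torus with equal side lengths and $d$ sites. All limits are taken along a sequence with
\[
M\to\infty,\qquad d/M\to\gamma\in(0,\infty).
\]
A \emph{convolution} is a real Fourier multiplier with a fixed continuous symbol on $\mathbb T^\nu$, for instance a shift or a finite difference. In \eqref{model}, the $W_k$ and $V_k$ are independent standard Gaussian vectors in $\R^d$, and $X_0=m_0+C_0W_0$.

\begin{assum}\label{ass}
\begin{itemize}
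\item[(i)] $B(x)=f(L_1x,\dots,L_px)$, evaluated site by site, where the $L_c$ are convolutions and $f\in C^2(\R^p)$ has bounded first and second derivatives.
\item[(ii)] $H=\diag(\chi)H_0$, and $C$, $C_0$, $H_0$ are convolutions.
\item[(iii)] The fields $\chi,m_0$ are deterministic and uniformly bounded. Seen from a uniformly chosen site, they converge jointly in finite-dimensional distributions to stationary fields $\bar\chi,\bar m_0$ on $\Z^\nu$.
\end{itemize}
\end{assum}

\noindent
This covers explicit time steps of finite difference models such as Lorenz-96 with a smooth cutoff of the nonlinearity. The field $\chi$ may be the indicator of a periodic observation network, and $C=0$ is allowed. The Jacobian of $B$ is
\[
B'(x)=\sum_c\diag\big(\partial_cf(L_1x,\dots,L_px)\big)L_c .
\]

\subsection{The transform filter}
Fix $\mathsf S\in\R^{n\times M}$ with $\mathsf S\mathsf S^T=\Id$ and $\mathsf S\mathbf 1=0$. Let $O_0,O_1,\dots$ be independent and Haar distributed on $SO(n)$, and let $\theta_{k,1},\dots,\theta_{k,M}$ be the columns of $\Theta_k:=\sqrt n\,O_k\mathsf S$. Dropping the index $k$,
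\begin{equation}\label{frame}
\sum_i\theta_i=0,\qquad\Theta\Theta^T=n\,\Id,\qquad\theta_i^T\theta_j=n\Big(\delta_{ij}-\frac1M\Big).
\end{equation}
We describe the ensemble by its mean and a $d\times n$ matrix $E$, so that $P=EE^T$ is its empirical covariance. With independent copies $W_k^{(i)}$ of $W_k$, the \emph{forecast} step is
\begin{equation}\label{forecast}
\begin{gathered}
X_k^{(i),f}:=B\big(X_{k-1}^{(i),a}\big)+CW_k^{(i)},\\
\bar x_k^f:=\frac1M\sum_iX_k^{(i),f},\qquad E_k^f:=\frac1n\sum_iX_k^{(i),f}\theta_{k-1,i}^T .
\end{gathered}
\end{equation}
By \eqref{frame}, $X_k^{(i),f}=\bar x_k^f+E_k^f\theta_{k-1,i}$. With $\cK(P):=PH^T(\Id+HPH^T)^{-1}$, the \emph{update} step is
\begin{equation}\label{update}
\begin{aligned}
\bar x_k^a&:=\bar x_k^f+\cK(P_k^f)\big(Y_k-H\bar x_k^f\big),\\
E_k^a&:=E_k^f\big(\Id+(HE_k^f)^THE_k^f\big)^{-1/2},\\
X_k^{(i),a}&:=\bar x_k^a+E_k^a\theta_{k,i}.
\end{aligned}
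\end{equation}
We initialize with $M$ independent samples from the law of $X_0$, likewise rotated. Thus $\|\bar x_0^a-m_0\|\to0$ and $E_0^a=C_0G_0$ with a Gaussian matrix $G_0$. The signal, the observation noise, the ensemble noise and the rotations are independent.

\begin{remark}\label{variants}
For $O_k\equiv\Id$ this is the usual ETKF. Passing from $\Theta_{k-1}$ to $\Theta_k$ multiplies the centered ensemble by an independent uniform mean-preserving rotation. Any other square root of $P_k^a$ differs from $E_k^a$ by an orthogonal factor on the right. Hence the rotated versions of all ESRF in \cite{LS} have the same law, up to a transposition of two members which absorbs the sign of the determinant. For linear $B$, formula \eqref{decomp} below shows that the conditional law of $(\bar x_k^f,P_k^f)$ depends only on $(\bar x_{k-1}^a,P_{k-1}^a)$. In that case the rotations do not affect the joint law of signal, means and covariances.
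\end{remark}

\subsection{Decomposition of the forecast}
Let $\bar x\in\R^d$ and $E\in\R^{d\times n}$ be given. Let $\sE$ denote the expectation over independent standard Gaussian vectors $\vartheta,\vartheta'\in\R^n$, and define
\begin{equation}\label{coeff}
\begin{gathered}
\hat B:=\sE[B(\bar x+E\vartheta)],\qquad J:=\sE[B'(\bar x+E\vartheta)],\\
r(\theta):=B(\bar x+E\theta)-\hat B-JE\theta,\qquad D(\theta):=r'(\theta),\\
\rho(\theta):=\int_0^1\sE\big[D(t\theta+\sqrt{1-t^2}\,\vartheta')\big]{\rm d}t,\qquad\Gamma(\theta):=\rho(\theta)D(\theta)^T,\\
b:=\sE[D(\vartheta)\vartheta],\qquad\Sigma:=\sE[\Gamma(\vartheta)]-\frac{bb^T}{2n}.
\end{gathered}
\end{equation}
By Mehler's formula, the row $\rho_a$ is the gradient of $(-\mathcal L)^{-1}r_a$, where $\mathcal L$ is the Ornstein--Uhlenbeck generator. Therefore
\begin{equation}\label{mehler}
r_a(\theta)=\rho_a(\theta)\cdot\theta-\dv\rho_a(\theta).
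\end{equation}
Gaussian integration by parts gives $\sE\Gamma={\rm Cov}(r(\vartheta))$ and $b={\rm Cov}(r(\vartheta),|\vartheta|^2)$. Since ${\rm Var}|\vartheta|^2=2n$, the matrix $\Sigma$ is the covariance left after regressing $B(\bar x+E\vartheta)$ on $1$, $\vartheta$ and $|\vartheta|^2$. In particular $\Sigma\ge0$. Conditioning on the argument of $D$ also gives $\sE[\rho(\vartheta)\vartheta]=b/2$.

For $(\bar x,E,\Theta)=(\bar x_{k-1}^a,E_{k-1}^a,\Theta_{k-1})$, the identities \eqref{frame} turn \eqref{forecast} into
\begin{equation}\label{decomp}
\begin{gathered}
\bar x_k^f=\hat B+\frac1M\sum_i\big(r(\theta_i)+CW_k^{(i)}\big),\\
E_k^f=JE+Z+CG,\qquad Z:=\frac1n\sum_ir(\theta_i)\theta_i^T .
\end{gathered}
\end{equation}
Here $G=n^{-1}\sum_iW_k^{(i)}\theta_i^T$ is a Gaussian matrix independent of $\Theta$ and of the past.

\section{Mean field limit - nonlinear models}\label{nonlinear}
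\noindent
Let $\Omega$ be the canonical space of $(\bar\chi,\bar m_0)$ and of countably many independent standard white noises on $\Z^\nu$, independent of $(\bar\chi,\bar m_0)$. We identify an element of $L^2(\Omega)$ with the stationary field formed by its shifts, so that convolutions, $B$ and $H$ act on $L^2(\Omega)$. Label the noises $\bar W_k$, $\bar V_k$, $\bar g_j$ and $w_{l,j}$. Equation \eqref{model}, driven by $\bar W,\bar V$, defines fields $\bar X_k^{\rm ref}$ and $\bar Y_k$.

The ensemble space is a Hilbert space $\cE$ with orthonormal basis $(\mathbf e_j)_{j\ge1}$. Split it into infinitely many orthogonal subspaces of infinite dimension. Choose an orthonormal sequence $(\bar\zeta_j)$ in the first one, and isometries $U_0,U_1,\dots$ from $L^2(\Omega)$ into the others, one for each. Define
\begin{equation}\label{Gbar}
I_l\xi:=\sum_j\langle\xi,\mathbf e_j\rangle w_{l,j},\qquad\bar G_l:=\sqrt\gamma\,I_l+U_l^*:\ \cE\to L^2(\Omega).
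\end{equation}
These operators replace the Gaussian matrices. The first summand produces white noise. The second is a memory term, which acts when its argument was itself computed from $\bar G_l^*$. From now on we restrict all operators to the smallest closed subspaces of $L^2(\Omega)$ and $\cE$ which contain $1,\bar\chi,\bar m_0,\bar W_k,\bar V_k,\bar g_j,\bar\zeta_j$ and are stable under convolutions, Lipschitz functions of finitely many fields, $\bar G_l$ and $\bar G_l^*$.

The \emph{mean field process} consists of fields $\bar m_k^{f/a}$ and bounded operators $\bar E_k^{f/a}$ from the ensemble space to the fields. We put $\bar P_k^{f/a}:=\bar E_k^{f/a}(\bar E_k^{f/a})^*$. The member with label $\zeta$ and the average over members are
\[
\bar X_k^a(\zeta):=\bar m_k^a+\gamma^{-1/2}\bar E_k^a\zeta,\qquad\sE[y(\zeta)]:=\lim_{N\to\infty}\frac1N\sum_{j=1}^Ny(\bar\zeta_j).
\]
For operators this is a strong limit, and for two labels we use the pairs $(\bar\zeta_{2j-1},\bar\zeta_{2j})$. Start from $\bar m_0^a=\bar m_0$ and $\bar E_0^a=C_0\bar G_0$. Given the process at time $k-1$, set
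\begin{align*}
\bar J_k&:=\sE\big[B'(\bar X_{k-1}^a(\zeta))\big],\qquad\bar D_k(\zeta):=\big(B'(\bar X_{k-1}^a(\zeta))-\bar J_k\big)\bar E_{k-1}^a,\\
\bar b_k&:=\gamma^{-1/2}\,\sE\big[\bar D_k(\zeta)\zeta\big],\\
\bar\Sigma_k&:=\int_0^1\sE\big[\bar D_k(t\zeta+\sqrt{1-t^2}\,\zeta')\bar D_k(\zeta)^*\big]{\rm d}t-\frac\gamma2\,\bar b_k\langle\bar b_k,\cdot\rangle .
\end{align*}
The forecast and update steps are
\begin{equation}\label{MF}
\begin{aligned}
\bar m_k^f&:=\sE\big[B(\bar X_{k-1}^a(\zeta))\big],\\
\bar E_k^f&:=\bar J_k\bar E_{k-1}^a+\bar\Sigma_k^{1/2}\bar G_{2k-1}+C\bar G_{2k},\\
\bar m_k^a&:=\bar m_k^f+\cK(\bar P_k^f)\big(\bar Y_k-H\bar m_k^f\big),\\
\bar E_k^a&:=\bar E_k^f\big(\Id+(H\bar E_k^f)^*H\bar E_k^f\big)^{-1/2}.
\end{aligned}
\end{equation}
The last line is the ETKF in its direct form. The fields $\bar m_k^a$ depend on the noises $w_{l,j}$ as well as on the observations. This is the sampling error which all members share.

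\subsection{Main results}
Random vectors $y_1,\dots,y_j\in\R^d$ \emph{converge locally} to stationary fields $\bar y_1,\dots,\bar y_j$ if, for every finite $\Lambda\subset\Z^\nu$, the empirical distribution of $(y_i(a+a'))_{i\le j,a'\in\Lambda}$ over the sites $a$ converges to the law of $(\bar y_i(a'))_{i\le j,a'\in\Lambda}$ in the Wasserstein distance $\mathcal W_2$.

\begin{theorem}\label{main}
Under Assumption \ref{ass} the mean field process is well defined, and the following holds for all $k,j\ge1$.
\begin{itemize}
\item[(i)] The fields $(X_l,Y_l,\bar x_l^f,\bar x_l^a)_{1\le l\le k}$ and $(X_k^{(i),a})_{i\le j}$ jointly converge locally to $(\bar X_l^{\rm ref},\bar Y_l,\bar m_l^f,\bar m_l^a)_{1\le l\le k}$ and $(\bar X_k^a(\bar\zeta_i))_{i\le j}$.
\item[(ii)] For every continuous function $\varphi$,
\begin{align*}
\big\|\bar x_k^{f/a}-X_k\big\|^2&\longrightarrow\E\big[(\bar m_k^{f/a}-\bar X_k^{\rm ref})^2\big],\\
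d^{-1}\tr\varphi\big(P_k^{f/a}\big)&\longrightarrow\big\langle\bar g_1,\varphi(\bar P_k^{f/a})\bar g_1\big\rangle .
\end{align*}
\item[(iii)] Jointly with (i), the fields $a\mapsto P_k^a(a,a+a')$ converge locally to fields $a\mapsto\bar p_k(a,a+a')$. Given $\bar p_k$ and the limiting signal, observations and means up to time $k$, the $\bar X_k^a(\bar\zeta_i)$ are independent Gaussian fields with mean $\bar m_k^a$ and covariance $\bar p_k$.
\end{itemize}
\end{theorem}

\noindent
The induction behind this theorem has to control every finite computation with the current ensemble. We formalize this as follows.

\emph{Data} are countably many random vectors in $\R^d$ or $\R^n$ and matrices between these spaces, each with bounded norm $\|\cdot\|$. They always include $\mathbf 1$, the shifts and the convolutions of the model. \emph{Probes} are vectors $g_j\sim\mathcal N(0,\Id_d)$ and $\zeta_j\sim\mathcal N(0,\gamma\Id_n)$, independent of each other and of the data. A \emph{term} is the output of a finite program, the same for all $M$, which starts from data vectors and probes. Each step applies one of the following to earlier results: a linear combination, a data matrix or its transpose, or a Lipschitz function evaluated site by site on vectors in $\R^d$.

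The data are \emph{convergent} if the empirical distribution of each $\R^d$-valued term has a deterministic limit in $\mathcal W_2$, and the norm of each $\R^n$-valued term has a deterministic limit. Inner products then converge by polarization, and joint local distributions by the Cram\'er--Wold device.

A random vector $y$ is \emph{approximable} if for each $\varepsilon>0$ there is a term $t$ with $\limsup_M\P[\|y-t\|>\varepsilon]\le\varepsilon$. A matrix $A$ of bounded norm is approximable if $At$ and $A^Tt$ are approximable for all terms $t$ of matching size. The following three lemmata are proved in the Appendix.

\begin{lemma}\label{closure}
Let the data be convergent.
\begin{itemize}
\item[(a)] Approximable vectors converge in the same sense as terms. Adding approximable objects to the data, in such a way that the probes stay independent, changes neither convergence nor the class of approximable objects.
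\item[(b)] Approximability is preserved by sums, products, transposes and continuous functions of symmetric matrices. If $y$ is approximable, so is $yy^T/d$, and so is $\diag(y)$ when $y\in\R^d$ and $|y|_\infty$ is bounded.
\item[(c)] Let $y(\zeta)$ be an approximable function of the data and of finitely many probes, among them the group $\zeta$. If $\E_\zeta\|y(\zeta)\|^2$ is bounded, then $\E_\zeta y(\zeta)$ is approximable, namely by averages over disjoint groups of probes.
\item[(d)] If $\bar x$ and $E$ are among the data, then $\hat B$, $J$, $b$ and $\Sigma^{1/2}$ are approximable.
\end{itemize}
\end{lemma}

\noindent
The \emph{basic data} are $\chi,m_0,W_k,V_k$ and independent Gaussian matrices $G_0,G_1,\dots$ For a term $t$ over them, let $\bar t$ be the output of the same program run on the barred objects, with adjoints in place of transposes.

\begin{lemma}\label{gauss}
Convergent data remain convergent when independent Gaussian matrices are added. The basic data are convergent, and the limiting distribution or norm of a term $t$ is that of $\bar t$.
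\end{lemma}

\noindent
For a map $F$ from $\R^n$ into a Euclidean space, let $[F]$ be the matrix with columns $F(\theta_1),\dots,F(\theta_M)$. Matrix-valued maps are regarded as vector-valued, with the Frobenius norm.

\begin{lemma}\label{conc}
For each $A\ge1$ there is a constant $c_A$ such that every $L$-Lipschitz map $F$, whatever the dimension of its range, satisfies
\[
\P\Big[\big\|[F-\sE F(\vartheta)]\big\|>c_AL\sqrt n\Big]\le e^{-An}.
\]
\end{lemma}

\noindent
In particular, if $\|E\|$ is bounded, then $\|Z\|$ is bounded and $\|\bar x_k^f-\hat B\|\to0$ in \eqref{decomp}. The central step is the next result, proved in Section \ref{secequiv}.

\begin{theorem}\label{equiv}
Let convergent data contain $\bar x$ and $E$. Let $\Theta$ and a Gaussian matrix $G'$ be independent of each other, of the data and of the probes. Then adding $Z$ and adding $Z':=\Sigma^{1/2}G'$ both yield convergent data, with the same limits for all terms.
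\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1.} Define a \emph{Gaussian filter} by $\bar x_0^a=m_0$, $E_0^a=C_0G_0$, the update \eqref{update}, and
\[
\bar x_k^f=\hat B,\qquad E_k^f=JE+\Sigma^{1/2}G_{2k-1}+CG_{2k}
\]
in place of \eqref{decomp}. By Lemma \ref{closure} and induction, all its vectors and matrices are approximable over the basic data.

By Lemma \ref{gauss}, $\|\bar t-\bar t'\|=\lim\|t-t'\|$ for terms. Hence $t\mapsto\bar t$ extends by continuity to approximable vectors. An approximable matrix $A$ then defines a bounded operator through $\bar A\bar y:=\overline{Ay}$. This correspondence preserves inner products, sums, products, adjoints, positivity and sitewise Lipschitz functions. It also preserves the operations in Lemma \ref{closure}(b)--(d), since their proofs express them as limits of the former ones. In particular, expectations over probes become averages over members. Substituting $\vartheta=\gamma^{-1/2}\zeta$ in \eqref{coeff}, we see that all limits in the definition of the mean field process exist, that $\bar\Sigma_k\ge0$, and that \eqref{MF} is the barred Gaussian filter.

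\emph{Step 2.} Form a sequence of models which alternates, for each $M$, between the ETKF and the Gaussian filter. Let $\mathcal D_k$ consist of $\chi,m_0$, all $W_l,V_l$, and $\bar x_l^{f/a},E_l^{f/a}$ for $l\le k$. We claim that $\mathcal D_k$ is convergent along this sequence. For $k=0$ this follows from Lemmata \ref{closure} and \ref{gauss}.

Assume it for $k-1$. By the same lemmata we may add $\hat B,J,\Sigma^{1/2}$ and the matrix of model noise. By Theorem \ref{equiv} we may further add $Z$ or $Z'$, with the same limits. We may therefore add $Z$ in the ETKF models and $Z'$ in the Gaussian ones. Now $E_k^f$ is given by one formula in all models, and $\|\bar x_k^f-\hat B\|\to0$. The update is approximable by Lemma \ref{closure}(b), which proves the claim. Thus all terms over $\mathcal D_k$ have the same limits for both filters, and Step 1 identifies them.

\emph{Step 3.} The tuple $(\theta_{k,1},\dots,\theta_{k,j})$ is independent of $\mathcal D_k$ and rotation invariant, with Gram matrix $n(\Id+o(1))$. By the polar decomposition it can be coupled to probes so that $\|\theta_{k,i}-\gamma^{-1/2}\zeta_i\|\to0$. This proves (i) and the first limit in (ii). The second follows from $d^{-1}\tr A-\langle g_1,Ag_1\rangle\to0$, valid for $A$ bounded and independent of $g_1$.

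For (iii) put $y=\tanh(g_1)$. The field $a\mapsto P_k^a(a,a+a')$ is a constant multiple of $a\mapsto\E_{g_1}[y(a+a')(P_k^ay)(a)]$, and so it is approximable. Given $\mathcal D_k$, the vectors $\gamma^{-1/2}E_k^a\zeta_i$ are independent with law $\mathcal N(0,P_k^a)$. Write down their conditional characteristic function at finitely many sites around $a$. Multiply this identity by a bounded continuous local function of the conditioning fields, average over $a$ and take expectations. Both sides converge by local convergence, and the limiting identity is (iii).
\end{proof}

\begin{remark}
The proof uses only that the update is built from the operations of Lemma \ref{closure}(b). With the corresponding change in \eqref{MF}, Theorem \ref{main} therefore covers multiplicative inflation. It also covers localized adjustment filters, in which $P_k^f$ is replaced by a finite sum $\sum_s\diag(\chi_s)P_k^f\diag(\chi_s)$, provided the $\chi_s$ satisfy Assumption \ref{ass}(iii) jointly with $\chi,m_0$.
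\end{remark}

\subsection{Gaussian equivalence}\label{secequiv}
Here we use Euclidean norms. Estimates are conditional on all variables other than $\Theta$, and uniform over values of these variables which obey their bounds. Convergence in probability refers to the joint law.

Put $E^c:=L_cE$ and $x^c(\theta):=E^c\theta$. A subscript $i$ means evaluation at $\theta_i$. Both $F=D$ and $F=\rho$ have the form
\begin{equation}\label{structure}
F(\theta)=\sum_c\diag(F^c(\theta))E^c,\qquad\sE F^c(\vartheta)=0,
\end{equation}
where the entry $F_a^c(\theta)$ is a bounded function of $(x_a^{c'}(\theta))_{c'}$ with bounded continuous derivatives. Hence $r$ and $F^c$ are Lipschitz, while $D,\rho,\Gamma$ are bounded in spectral norm and Lipschitz in Frobenius norm. By Lemma \ref{conc} and concentration on the sphere, the event $\cG$ on which
\begin{equation}\label{good}
\|[r]\|+\|[D^c]\|+\|[\rho^c]\|+\|[\rho]\|+\|[\Gamma-\sE\Gamma]\|\lesssim\sqrt n,\qquad|x_i^c|_\infty\le\log n
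\end{equation}
for all $i,c$ is overwhelming.

For $u,v\in\R^d$ and $\xi,\eta\in\R^n$ define the $n\times n$ matrices
\[
S_F(v,\xi):=\frac1n\sum_i(\theta_i^T\xi)\,F_i^Tv\,\theta_i^T,\qquad\Xi(v,\xi):=S_\rho(v,\xi)-S_\rho(v,\xi)^T .
\]
Let $\partial_\Xi$ be the derivative along $\Theta\mapsto e^{t\Xi}\Theta$ at $t=0$. Differentiating \eqref{decomp} gives
\begin{equation}\label{kernel}
\begin{aligned}
K(v,\xi,u,\eta)&:=u^T\big(\partial_{\Xi(v,\xi)}Z\big)\eta\\
&=\tr\big(\Xi(v,\xi)^TS_D(u,\eta)\big)+\eta^T\Xi(v,\xi)Z^Tu .
\end{aligned}
\end{equation}
Its Gaussian counterpart is $K^0(v,\xi,u,\eta):=(v^T\Sigma u)(\xi^T\eta)$. Since $\|S_F(v,\xi)\|_F\lesssim|v||\xi|$, both forms are $\lesssim|v||\xi||u||\eta|$ on $\cG$.

\begin{lemma}\label{ibp}
There is a polynomially bounded matrix $R=R(\Theta)$ with $\|R\|\prec n^{-1/2}$ such that, for all $C^1$ functions $\Psi$ of $\Theta$ and all indices $a,\mu$,
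\[
\E\big[(Z+R)_{a\mu}\Psi\big]=\frac1n\E\big[\partial_{\Xi(\mathbf e_a,\mathbf e_\mu)}\Psi\big].
\]
\end{lemma}

\noindent
Call a vector $y=y(\Theta)$ \emph{regular} if
\begin{itemize}
\item it is polynomially bounded and invariant under permutations of the $\theta_i$,
\item on $\cG$ it satisfies $|y|\lesssim1$ and is $O(n^{-1/2})$-Lipschitz in $\Theta$ for the Frobenius norm,
\item $|y|_\infty\to0$ if $y\in\R^d$, and $\max_c|E^cy|_\infty\to0$ if $y\in\R^n$.
\end{itemize}

\begin{lemma}\label{kernellemma}
Insert a random vector $y$ for one of $v,\xi$ and a random vector $y'$ for one of $u,\eta$, with $|y|+|y'|\lesssim1$ on $\cG$. Assume that $y$ is regular, or that $y'\in\R^n$ is regular, or that $y'\in\R^d$ and $Z^Ty'$ are both regular. Then $K-K^0$, as a matrix in the two remaining arguments, satisfies $n^{-1/2}\|K-K^0\|_F\to0$.
\end{lemma}

\noindent
Both lemmata are proved in the Appendix.

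\begin{proof}[Proof of Theorem \ref{equiv}]
The data enlarged by $Z'$ are convergent by Lemmata \ref{closure} and \ref{gauss}. We prove by induction on $m$, for all admissible data at once, that $\|t(Z)\|-\|t(Z')\|\to0$ for every term with at most $m$ multiplications by the new matrix or its transpose. Applied also to $\varphi(t)$ and $\varphi(t)+\mathbf 1$ for Lipschitz $\varphi$, this gives convergence in $\mathcal W_2$ for such terms. The case $m=0$ is trivial.

By uniform approximation, we may assume that the sitewise functions in $t$ are $C^2$ with bounded first and second derivatives. Divide all vectors of the program by $\sqrt d$, so that their Euclidean norms are bounded. Put $\Phi:=\psi(|t|^2)$ with $\psi\in C_b^2(\R)$. Since $|t(Z')|$ has a constant limit, it suffices to show $\E[\Phi(Z)-\Phi(Z')]\to0$, where we integrate over $\Theta$ and $G'$ only.

Let $Z_\tau:=Z\sin\tau+Z'\cos\tau$. Lemma \ref{ibp} and Gaussian integration by parts yield
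\begin{equation}\label{interp}
\begin{aligned}
\frac{\rm d}{{\rm d}\tau}\E\Phi(Z_\tau)
&=\frac{\sin\tau\cos\tau}{n}\,\E\sum_{a,\mu,a',\mu'}(K-K^0)(\mathbf e_a,\mathbf e_\mu,\mathbf e_{a'},\mathbf e_{\mu'})\,\partial_{a\mu}\partial_{a'\mu'}\Phi(Z_\tau)\\
&\quad-\cos\tau\,\E\tr\big(R^T\nabla\Phi(Z_\tau)\big).
\end{aligned}
\end{equation}
The integrands are bounded by polynomials in $n$ and $\|G'\|$. We may therefore restrict them to the overwhelming event $\cG\cap\{\|G'\|\lesssim1\}$.

Let $y_1,\dots,y_m$ be the vectors which the program multiplies by $Z_\tau$ or $Z_\tau^T$, in this order. For $\Delta\in\R^{d\times n}$ write $\Delta\cdot y$ for $\Delta y$ or $\Delta^Ty$, according to the type of $y$. The derivative of any intermediate vector in direction $\Delta$ is $\sum_sA_s(\Delta\cdot y_s)$, where the sum runs over the multiplications already performed and $\|A_s\|\lesssim1$. So $\nabla\Phi$ is a sum of $m$ bounded matrices of rank one, and the last term in \eqref{interp} tends to zero.

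By the chain rule, $\nabla^2\Phi[\Delta,\Delta']$ has one contribution from each step of the program. It is the second derivative of that step, paired with the gradient $z$ of $\Phi$ with respect to the output of the step, and $|z|\lesssim1$. Every contribution is a finite sum of expressions
\begin{equation}\label{hess}
(\Delta\cdot y)^TA\,(\Delta'\cdot y'),\qquad\|A\|_F\lesssim\sqrt n,
\end{equation}
of the following two kinds.
\begin{itemize}
\item From a sitewise function $\varphi$ or the final function $\psi(|\cdot|^2)$. Here $y,y'\in\{y_1,\dots,y_m\}$. For $\varphi$, the matrix $A$ is a product of bounded matrices with $\sqrt d\,\diag(z\circ\partial^2\varphi)$, whose Frobenius norm is $\lesssim\sqrt d$. For the final function, $\|A\|\lesssim1$.
\item From the $s$-th multiplication. One of $y,y'$ is $z$, the other is $y_{s'}$ with $s'<s$, and $\|A\|\lesssim1$.
\end{itemize}

We claim that all $y_s$ are regular, and so is $Z^Ty_s$ for $y_s\in\R^d$, $s<m$. The first two conditions hold because $Z=[r]\Theta^T/n$ is permutation invariant and $O(n^{-1/2})$-Lipschitz on $\cG$. For the third, note that these vectors are rescaled terms over the data enlarged by $Z'$, with fewer than $m$ multiplications by $Z$ or $Z^T$. The same holds for their images under $E^c$. By the induction hypothesis the $\R^d$-valued ones converge in $\mathcal W_2$ before rescaling. Their largest entry is therefore $o(\sqrt d)$, which proves the claim.

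So Lemma \ref{kernellemma} applies to each pair $(y,y')$ in \eqref{hess}. Its contribution to the integrand in \eqref{interp} is at most $n^{-1}\|A\|_F\|K-K^0\|_F$. This is uniformly bounded and tends to zero in probability for each $\tau$. Integration over $\tau\in[0,\pi/2]$ and dominated convergence complete the induction.
\end{proof}

\section{Mean field limit - the linear model case}\label{seclinear}
\noindent
Let $B$ be a convolution and $\chi\equiv1$. We identify convolutions with their symbols, put $q:=|C|^2$ and $h:=|H|^2$, and write $\int$ for the normalized integral over $\mathbb T^\nu$. The Kalman filter, which is the limit for fixed $d$ \cite[Section 3.1]{LS}, has the covariances
\[
p_0^a=|C_0|^2,\qquad p_k^f=|B|^2p_{k-1}^a+q,\qquad p_k^a=\frac{p_k^f}{1+hp_k^f}.
\]
For $\gamma>0$ these are replaced by functions $s_k^{f/a}(z)\in L^\infty(\mathbb T^\nu)$ and numbers $\ell_k^{f/a}(z)$, indexed by continuous even symbols $z\ge0$. Given $z$, put $z':=z/(1+\lambda qz)$ and $\omega:=\kappa|B|^2z'$, where the numbers $\kappa,\lambda>0$ solve
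\begin{equation}\label{fix}
\frac1\kappa=1+\gamma\int qz'\big(1-\omega s_{k-1}^a(\omega)\big),\qquad\lambda=\kappa\Big(1-\gamma\int\omega s_{k-1}^a(\omega)\Big).
\end{equation}
The forecast step is
\begin{equation}\label{linf}
s_k^f(z)=\frac{\lambda q}{1+\lambda qz}+\frac{\kappa|B|^2s_{k-1}^a(\omega)}{(1+\lambda qz)^2},\qquad\ell_k^f(z)=\frac{\ell_{k-1}^a(\omega)}\kappa+\frac{1-\kappa}{\gamma\kappa},
\end{equation}
and the update step is
\begin{equation}\label{lina}
\begin{aligned}
s_k^a(z)&=s_k^f(h+z),\\
\ell_k^a(z)&=\ell_k^f(h+z)-\ell_k^f(h)+\int h\big(s_k^f(h)-s_k^f(h+z)\big).
\end{aligned}
\end{equation}
The initial values $s_0^a,\ell_0^a$ are given by \eqref{fix}--\eqref{linf} with $B=0$ and $q=|C_0|^2$.

\begin{theorem}\label{linear}
The system \eqref{fix} has a unique positive solution. For each ESRF of Remark \ref{variants}, with or without rotations, and each $k\ge1$,
\[
\frac1d\tr P_k^a\longrightarrow\int s_k^a(0),\qquad\|\bar x_k^a-X_k\|^2\longrightarrow\lim_{\varepsilon\downarrow0}\frac{\ell_k^a(\varepsilon)}\varepsilon .
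\]
If $qh\not\equiv0$, then for every $\gamma>0$ and $k\ge1$,
\begin{equation}\label{over}
\int s_k^a(0)<\int p_k^a\le\lim_{\varepsilon\downarrow0}\frac{\ell_k^a(\varepsilon)}\varepsilon .
\end{equation}
\end{theorem}

\noindent
For example, if $B=0$, $C=H=\Id$ and $\gamma=1$, the Kalman variance is $1/2$. The filter reports $(3-\sqrt5)/2\approx0.38$, and its actual squared error is $2-3/\sqrt5\approx0.66$.

\begin{proof}
By Remark \ref{variants} it suffices to treat the rotated ETKF. For $P=P_k^{f/a}$ and $e=\bar x_k^{f/a}-X_k$ put
\[
S(z):=P(\Id+zP)^{-1},\qquad N(z):=z(\Id+Pz)^{-1}=z-zS(z)z .
\]
All convolutions are uniform limits of combinations of shifts, so these matrices are approximable over $\mathcal D_k$. We may therefore \emph{define} $s$ and $\ell$ by
\[
\int\varphi\,s(z)=\lim\frac1d\tr(\varphi S(z)),\qquad\ell(z)=\lim\langle e,N(z)e\rangle,
\]
for even symbols $\varphi$. The density $s(z)$ exists and is bounded because $0\le S(z)\le\|P\|$. Both $s$ and $\ell$ are continuous in $z$ for the uniform norm. Since $S(0)=P$ and $N(\varepsilon)=\varepsilon+O(\varepsilon^2)$, the two limits in the theorem hold. It remains to derive the recursion, uniqueness and \eqref{over}.

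\emph{Update.} We have $S^a(z)=S^f(h+z)$ and $e^a=(\Id+P^fh)^{-1}(e^f+P^fH^TV_k)$. From $PN(z)P=P-S(z)$ we obtain, first for invertible $P^f$ and then by continuity,
\[
(\Id+hP^f)^{-1}N^a(z)(\Id+P^fh)^{-1}=N^f(h+z)-N^f(h).
\]
Averaging over $V_k$ gives \eqref{lina}.

\emph{Forecast.} We use the resolvent computation for information-plus-noise matrices \cite{dozier,hachem}. By continuity we may assume $z>0$. Put $F:=BE_{k-1}^a$, so that $E^f=F+CG$, and
\[
\mathbf N:=\begin{pmatrix}z^{-1}&E^f\\-(E^f)^T&\Id\end{pmatrix}^{-1}.
\]
This matrix is uniformly bounded. Its diagonal blocks are $N^f(z)$ and $\tilde N:=(\Id+(E^f)^TzE^f)^{-1}$. Define $\lambda:=\lim n^{-1}\tr\tilde N$ and $\kappa^{-1}:=1+\lim n^{-1}\tr(qN^f(z))$. Integration by parts in $G$ gives, in spectral norm,
\[
\E_G\left[\begin{pmatrix}0&CG\\-(CG)^T&0\end{pmatrix}\mathbf N\right]
=\frac1n\E_G\left[\begin{pmatrix}q\tr\tilde N&0\\0&\tr(qN^f(z))\Id\end{pmatrix}\mathbf N\right]+O(n^{-1}).
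\]
Inserting this into the equation defining $\mathbf N$, we get
\[
\E_G\mathbf N=\begin{pmatrix}z^{-1}+\lambda q&F\\-F^T&\kappa^{-1}\Id\end{pmatrix}^{-1}+o(1).
\]
The diagonal blocks of this inverse are
\begin{equation}\label{blocks}
\big(z^{-1}+\lambda q+\kappa FF^T\big)^{-1}\qquad\text{and}\qquad\big(\kappa^{-1}+F^Tz'F\big)^{-1}.
\end{equation}
The first equals $z'-\kappa z'BS^a(\omega)B^Tz'$, and multiplying it by $B^T$ and $B$ on the two sides gives $\kappa^{-1}N^a(\omega)$. The second has trace $\kappa(n-\tr(\omega S^a(\omega)))$. Our bounded quantities have deterministic limits, so their conditional expectations have the same limits. Taking traces gives \eqref{fix} and the formula for $s^f$. The formula for $\ell^f$ follows from $e^f=Be^a-CW_k+o(1)$.

\emph{Uniqueness.} Put $\alpha=1/\kappa$. For any positive pair $(\alpha,\lambda)$, the system \eqref{fix} says that $\alpha-1$ is the limit of $n^{-1}\tr(q\,\cdot)$ of the first matrix in \eqref{blocks}, and $\lambda$ is the limit of $n^{-1}\tr$ of the second. Let $(\tilde\alpha,\tilde\lambda)$ be a different solution, and let $t>1$ be the largest of $\alpha/\tilde\alpha$, $\lambda/\tilde\lambda$ and their inverses. Monotonicity of matrix inversion gives $\tilde\alpha-1\le t(\alpha-1)$. So $\tilde\alpha<t\alpha$, and by symmetry $\alpha<t\tilde\alpha$. Since $\tilde z'\ge z'/t$ and $F$ is bounded, it follows that $\tilde\alpha+F^T\tilde z'F\ge t_1^{-1}(\alpha+F^Tz'F)$ for some $t_1<t$. Thus $\tilde\lambda<t\lambda$, and by symmetry $\lambda<t\tilde\lambda$. This contradicts the choice of $t$.

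\emph{Comparison.} We have $\lambda\le\kappa\le1$. If $s_{k-1}^a(\omega)\le p_{k-1}^a/(1+\omega p_{k-1}^a)$ for all $\omega$, then \eqref{linf} gives
\[
s_k^f(z)\le\frac y{1+zy},\qquad y:=\lambda q+\kappa|B|^2p_{k-1}^a\le\kappa p_k^f .
\]
The same computation covers time $0$, and by \eqref{lina} the bound propagates. For $z=h$ we have $\kappa<1$, because $N^f(h)\ge ch$ for some $c>0$ and $\int qh>0$. This gives the strict inequality in \eqref{over}. For the other one, the error of the Kalman mean is Gaussian with covariance $p_k^a$ and independent of the observations and the ensemble noise. It is thus asymptotically orthogonal to the difference between $\bar x_k^a$ and the Kalman mean.
\end{proof}

\section{Conclusion and Outlook}
\noindent
When the ensemble size is proportional to the dimension, the randomly rotated ETKF converges to the transform filter \eqref{MF}. The limit retains the ensemble space and the sampling error, and it determines error and spread for nonlinear, partially observed lattice models.

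Our results concern a fixed number of cycles in discrete time and give no rate of convergence. For nonlinear models we use the rotations in an essential way, and the limit of the unrotated filter remains open. It would also be of interest to analyze \eqref{fix}--\eqref{lina} as $k\to\infty$, in order to find the ratios $d/M$ at which the filter loses track of an unstable signal.

\appendix
\section{Proof of the Lemmata}

\subsection{Proof of Lemma \ref{closure}}
(a) The map from a vector to its empirical distribution is $1$-Lipschitz from $\|\cdot\|$ to the complete metric $\mathcal W_2$. All steps of a program are Lipschitz with bounded constants. By induction on its length, every term over the enlarged data is approximable over the old data.

(b) Sums, products and transposes are immediate, and continuous functions are uniform limits of polynomials on bounded intervals. For $yy^T/d$, use that $\langle y,t\rangle$ has a constant limit. For $\diag(y)$, let $t^L$ be $t$ with its entries truncated at $\pm L$. Then $y\circ t^L$ is a sitewise Lipschitz function of $(y,t)$. Convergence in $\mathcal W_2$ implies $\lim_L\lim_M\|t-t^L\|=0$.

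(c) Relabeling unused probes preserves approximability. An average over $N$ independent groups has conditional mean square error at most $N^{-1}\E_\zeta\|y\|^2$.

(d) With $\vartheta=\gamma^{-1/2}\zeta$, parts (b) and (c) cover $\hat B$, $J$, $b$ and
\[
A(t):=\sE\big[D(t\vartheta+\sqrt{1-t^2}\,\vartheta')D(\vartheta)^T\big]
\]
for each fixed $t$. The Hermite expansion of $D$ gives $A(t)=\sum_jt^jA_j$ with $A_j\ge0$. So $A$ is nondecreasing on $[0,1]$, and its Riemann sums with $N$ equal steps are within $\|A(1)\|/N$ of $\int_0^1A(t){\rm d}t=\sE\Gamma$ in spectral norm. Now apply (b). \qed

\subsection{Proof of Lemma \ref{gauss}}
We go through a program step by step. On an enlarged probability space, we show that each result is within $o(1)$ of a term over the old data with additional probes.

For each Gaussian matrix $G$ we keep asymptotically orthonormal lists $(\xi_s)$ and $(u_s)$ of vectors for which $G\xi_s$ and $G^Tu_s$ have been computed. Suppose the next step multiplies a vector by $G$. Subtract its components along the $\xi_s$, with the limiting inner products as coefficients. If the remainder tends to zero, discard it; this changes later results by $o(1)$. Otherwise divide it by its limiting norm, call it $\xi$, and append it to the list. Proceed in the same way with a new vector $u$ for $G^T$.

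Condition on everything computed so far. Since each listed vector is determined by earlier results, the compressions of the matrices to the orthogonal complements of their lists are still independent and Gaussian. Decomposing $G\xi$ along the $u_s$ and their complement, and likewise $G^Tu$, gives
\begin{equation}\label{cond}
\begin{aligned}
G\xi&=\sum_s\langle G^Tu_s,\xi\rangle u_s+\sqrt\gamma\,g+o(1),\\
G^Tu&=\sum_s\langle G\xi_s,u\rangle\xi_s+\zeta+o(1).
\end{aligned}
\end{equation}
Here $g$ and $\zeta$ are new independent probes, after their finitely many missing components have been filled in with independent Gaussians. The coefficients converge by the induction hypothesis. This proves the first claim.

Next consider the basic data without the $G_l$. The $\R^n$-valued terms are combinations of probes. After approximating symbols by trigonometric polynomials, the $\R^d$-valued terms are Lipschitz functions of finitely many shifts of $\chi$, $m_0$ and white noises. The second claim for such terms follows from Assumption \ref{ass}(iii) and the law of large numbers for finitely dependent variables.

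It remains to check that the operators \eqref{Gbar} obey \eqref{cond} exactly. Keep orthonormal lists $(\xi_{l,s})$ and $(u_{l,s})$ for each $\bar G_l$. Let $\mathcal F$ be generated by the fields $\bar\chi,\bar m_0,\bar W_k,\bar V_k,\bar g_j$ and $I_l\xi_{l,s}$. We maintain two properties: all fields computed so far are $\mathcal F$-measurable, and all elements of $\cE$ computed so far lie in the span of the $\bar\zeta_j$ and the $U_lu_{l,s}$. For such $u$ and $\xi$,
\[
I_l^*u\in{\rm span}_s(\xi_{l,s}),\qquad U_l^*\xi\in{\rm span}_s(u_{l,s}).
\]
The first inclusion holds since $I_l\xi'$ is centered and independent of $\mathcal F$ whenever $\xi'$ is orthogonal to all $\xi_{l,s}$. For new unit vectors $\xi$ and $u$, orthogonal to the respective lists, we conclude
\begin{align*}
\bar G_l\xi&=\sum_s\langle\bar G_l^*u_{l,s},\xi\rangle u_{l,s}+\sqrt\gamma\,I_l\xi,\\
\bar G_l^*u&=\sum_s\langle\bar G_l\xi_{l,s},u\rangle\xi_{l,s}+U_lu .
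\end{align*}
Here $I_l\xi$ is a white noise independent of $\mathcal F$, and $U_lu$ is a unit vector orthogonal to the span above. So they act as new probes, and both properties persist. By induction, the program on the barred objects reduces to the same program without Gaussian matrices, with the same coefficients. \qed

\subsection{Proof of Lemma \ref{conc}}
Haar measure on $SO(n)$ satisfies a logarithmic Sobolev inequality for the Frobenius metric with constant $O(1/n)$ \cite[Theorem 5.16]{meckes}. Hence real functions of $\Theta$ satisfy
\begin{equation}\label{lsi}
{\rm Var}\,\Psi\lesssim\E\|\nabla\Psi\|_F^2,\qquad\P\big[|\Psi-\E\Psi|>t\|\Psi\|_{\rm Lip}\big]\le2e^{-ct^2},
\end{equation}
with absolute constants. For a unit vector $w\in\R^M$, the map $\Psi=\sum_iw_iF(\theta_i)$ is $L$-Lipschitz, and its Jacobian has squared Frobenius norm at most $nL^2$. Summing the first inequality over its coordinates gives $\E|\Psi-\E\Psi|^2\lesssim nL^2$. Apply the second one to $|\Psi-\E\Psi|$ and take a union bound over a $\frac12$-net of at most $5^M$ vectors $w$. This proves the claim with the centering $\E F(\theta_1)$. The coupling $\theta_1=|\theta_1|\vartheta/|\vartheta|$ shows $|\E F(\theta_1)-\sE F(\vartheta)|\lesssim L$, so changing the centering costs $O(L\sqrt n)$. \qed

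\subsection{Proof of Lemma \ref{ibp}}
Let $\mathcal R_{\mu\mu'}$ be the derivative along $\mathbf e_\mu\mathbf e_{\mu'}^T-\mathbf e_{\mu'}\mathbf e_\mu^T$, which is antisymmetric for Haar measure. For $\theta=\theta_i$ and a $C^1$ vector field $\phi=\phi(\theta)$ we have $\partial_{\phi\theta^T-\theta\phi^T}=\sum_{\mu,\mu'}\phi_\mu\theta_{\mu'}\mathcal R_{\mu\mu'}$. Integrating by parts,
\[
\E\big[\partial_{\phi\theta^T-\theta\phi^T}\Psi\big]=\E\Big[\Psi\big((n-1)\phi\cdot\theta-|\theta|^2\dv\phi+\theta^T\phi'\theta\big)\Big].
\]
Take $\phi(\theta)=\theta_\mu\rho_a(\theta)$, use \eqref{mehler} and $|\theta|^2=n(1-1/M)$, sum over $i$ and divide by $n^2$. This gives the stated identity with
\[
R=\frac1n[\varepsilon]\Theta^T-\frac1M\sum_i\rho_i,\qquad\varepsilon_a(\theta):=\frac{\dv\rho_a(\theta)}M+\frac{\theta^T\rho_a'(\theta)\theta}n .
\]
By \eqref{structure} and \eqref{good}, the entries of $[\varepsilon]$ are $\prec1/n$. So the first summand has norm $\prec n^{-1/2}$. For the second, by \eqref{structure} it suffices to bound the numbers $M^{-1}\sum_i\rho_a^c(\theta_i)$. Each is $O(n^{-1/2})$-Lipschitz in $\Theta$. Its mean is $O(n^{-1/2})$, because the coupling in the previous proof changes $x_a^{c'}$ by $O(n^{-1/2})$ in $L^1$. Now use \eqref{lsi}. \qed

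\subsection{Proof of Lemma \ref{kernellemma}}
We work on $\cG$. Put
\[
w:=\Theta^T\xi,\qquad w':=\Theta^T\eta,\qquad\alpha_{ij}:=v^T\rho_i\theta_j,\qquad\beta_{ij}:=u^TD_j\theta_i .
\]
For bounded arguments, $|w|,|w'|\lesssim\sqrt n$ and $\|\alpha\|_F,\|\beta\|_F\lesssim n$. We use $\|\Theta\|=\sqrt n$ throughout.

\emph{Consequences of regularity.} Let $F\in\{D,\rho\}$. We claim:
\begin{itemize}
\item[(R1)] If $\xi$ is regular, then $|w|_\infty\prec1$.
\item[(R2)] If $v$ is regular, then $\max_{i\ne j}|v^TF_i\theta_j|\prec1$.
\item[(R3)] If $\xi$ is regular, then $A:=n^{-1}[F^c]\diag(w)[x^{c'}]^T$ satisfies $\|\E A\|_F\lesssim1$ and $\max_{a,a'}|(A-\E A)_{aa'}|\prec n^{-1/2}$.
\end{itemize}
On $\cG$, the functions $w_i$, $v^TF_i\theta_j$ and $\sqrt nA_{aa'}$ are $O(\log n)$-Lipschitz in $\Theta$, by \eqref{structure}, \eqref{good} and regularity. Extend them to globally Lipschitz functions and apply \eqref{lsi}. As $\cG$ is overwhelming and everything is polynomially bounded, each deviates from its mean by $\prec1$.

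The law of $\Theta$ is invariant under even permutations of its columns. So the means of $w_i$ and of $v^TF_i\theta_j$, $i\ne j$, do not depend on the indices. They are $O(1)$, since $\sum_iw_i^2\lesssim n$ and $\sum_j(v^TF_i\theta_j)^2\lesssim n$. This proves (R1) and (R2). Moreover $\E w_1=0$, because $\sum_iw_i=0$. For a deterministic matrix $T$ with $\|T\|_F=1$, \eqref{lsi} then gives
\[
\big(\tr T^T\E A\big)^2\lesssim\E[w_1^2]\,{\rm Var}\big((F_1^c)^TTx_1^{c'}\big)\lesssim\E|Tx_1^{c'}|^2+\E|T^TF_1^c|^2\lesssim1 .
\]
In the last step, $x_1^{c'}$ and $F_1^c$ have second moment matrices of bounded norm, by \eqref{frame}, \eqref{good} and symmetry. This proves (R3).

\emph{Decomposition.} By \eqref{frame} and \eqref{kernel}, $K=K_1-K_2-K_3+K_4$ with
\begin{gather*}
K_1=\frac1n\sum_iw_iw_i'\,v^T\Gamma_iu,\qquad K_2=\frac1{n^2}\sum_{i,j}w_iw_j'\alpha_{ij}\beta_{ij},\\
K_3=\frac1{nM}\Big(\sum_iw_i\rho_i^Tv\Big)^T\Big(\sum_jw_j'D_j^Tu\Big),\\
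K_4=\eta^TS_\rho(v,\xi)Z^Tu-(Z^Tu)^TS_\rho(v,\xi)\eta .
\end{gather*}
Likewise $K^0=K_1^0-K_2^0$, where
\[
K_1^0=(\xi^T\eta)\,v^T\sE[\Gamma]u,\qquad K_2^0=(\xi^T\eta)\frac{(v^Tb)(u^Tb)}{2n}.
\]
We show that $K_1-K_1^0$, $K_2-K_2^0$, $K_3$ and $K_4$ have Frobenius norm $o(\sqrt n)$. For the first two, the roles of $(v,\xi,\rho)$ and $(u,\eta,D)$ are symmetric, which leaves three cases each. Note that $\xi^T\eta=n^{-1}\sum_iw_iw_i'$. If $\xi,u$ are inserted, then $K_1^0$ and $K_2^0$ are bounded and of rank one, since $|b|\lesssim\sqrt n$, and can be ignored.

\emph{The term $K_1$.} If $\xi,\eta$ are inserted, the matrix is $n^{-1}\sum_iw_iw_i'(\Gamma_i-\sE\Gamma)$. By \eqref{good} and (R1), its norm is $\lesssim n^{-1/2}|w\circ w'|\prec1$. If $\xi,u$ are inserted, it is $n^{-1}\sum_iw_i\Gamma_iu\,\theta_i^T$, with norm $\lesssim n^{-1/2}|w|\lesssim1$.

If $v,u$ are inserted, the matrix is $n^{-1}\Theta\diag(\sigma)\Theta^T$ with $\sigma_i(v,u):=v^T(\Gamma_i-\sE\Gamma)u$, so its norm is at most $|\sigma(v,u)|$. Fix $\delta\in(0,1)$ and let $\mathcal B:=\{y:|y|\le1,\ |y|_\infty\le\delta\}$. For deterministic $v,u\in\mathcal B$, the function $v^T\Gamma(\cdot)u$ is $O(\delta)$-Lipschitz by \eqref{structure}. The convex body $\mathcal B$ has a $\frac14$-net of at most $9^d$ points in the norm whose unit ball it is. Lemma \ref{conc}, a union bound and bilinearity show that
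\[
\sup_{v,u\in\mathcal B}|\sigma(v,u)|\lesssim\delta\sqrt n
\]
on an overwhelming event.

Now let $|v|,|u|\le1$ and, say, $u$ be regular, so that $|u|_\infty\le\delta^2$ with probability tending to one. Write $v=v'+v''$, where $v'\in\mathcal B$ and $v''$ has at most $\delta^{-2}$ nonzero entries. We have
\[
(\Gamma_iu)_a=\sum_{c,c'}\rho_a^c(\theta_i)\big(E^c(E^{c'})^T\diag(u)[D^{c'}]\big)_{ai},
\]
so $\sum_i(\Gamma_iu)_a^2\lesssim n|u|_\infty^2$. The same formula and the Gaussian Poincar\'e inequality give $|(\sE[\Gamma]u)_a|\lesssim|u|_\infty$. Hence $|\sigma(v'',u)|^2\lesssim\delta^{-2}n\delta^4$. Altogether $|\sigma(v,u)|\lesssim\delta\sqrt n$, and $\delta$ was arbitrary.

\emph{The term $K_2$.} If $\xi,\eta$ are inserted, then $\|K_2^0\|_F\lesssim1$ and $K_2=\sum_{c,c'}A\circ(A')^T$, where
\[
A=n^{-1}[\rho^c]\diag(w)[x^{c'}]^T,\qquad A'=n^{-1}[D^{c'}]\diag(w')[x^c]^T .
\]
Both factors have bounded entries and Frobenius norm $\lesssim\sqrt n$, and (R3) applies to one of them. Splitting that factor into its mean and its fluctuation gives $\|K_2\|_F\prec1$.

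If $\xi,u$ are inserted, the matrix is $n^{-1}\sum_jy_j\theta_j^T$ with
\[
y_j=\sum_cx_j^c\circ\frac1n\sum_iw_i\beta_{ij}\rho_i^c,\qquad|y_j|^2\prec\frac1n\sum_iw_i^2\beta_{ij}^2 .
\]
Also $\sum_j\beta_{ij}^2\lesssim\sum_c\big|[D^c]^T(u\circ x_i^c)\big|^2\prec n$. The squared norm is therefore at most $n^{-1}\sum_j|y_j|^2\prec1$.

If $v,u$ are inserted, then
\[
K_2-K_2^0=\frac1{n^2}\Theta\Big(\alpha\circ\beta-\frac12(v^Tb)(u^Tb)\Id\Big)\Theta^T .
\]
By (R2), the off-diagonal part of $\alpha\circ\beta$ has norm $\prec n$ and contributes $\prec1$. For the diagonal, consider $F(\theta)\theta=\sum_cF^c(\theta)\circ x^c(\theta)$ with $x^c$ truncated at $\pm\log n$. The truncation has no effect on $\cG$, changes the Gaussian mean by $o(1)$, and makes the map $O(\log n)$-Lipschitz. The Gaussian means are $b/2$ for $F=\rho$ and $b$ for $F=D$. Lemma \ref{conc} therefore gives
\[
\sum_i\Big(\alpha_{ii}-\frac12v^Tb\Big)^2+\sum_i\big(\beta_{ii}-u^Tb\big)^2\prec n .
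\]
Since $|\alpha_{ii}|,|u^Tb|\lesssim\sqrt n$, the diagonal also contributes $\prec1$.

\emph{The term $K_3$.} We have
\[
\frac1n\sum_iw_iF_i^Tv=\sum_c(E^c)^T\Big(v\circ\frac1n[F^c]\Theta^T\xi\Big).
\]
If either $v$ or $\xi$ is inserted, this is a linear map of the other argument with Frobenius norm $\lesssim1$. So $\|K_3\|_F\lesssim1$.

\emph{The term $K_4$.} Since $\|Z\|\lesssim1$, it suffices to treat
\[
\eta^TS_\rho(v,\xi)\tilde\eta=\frac1n\sum_iw_i\tilde w_i\,v^T\rho_i\eta,\qquad\tilde w:=\Theta^T\tilde\eta,
\]
with one of $v,\xi$ and one of $\eta,\tilde\eta$ inserted. By hypothesis, at least one inserted vector is regular. For the pairs $(\xi,\eta)$ and $(v,\tilde\eta)$, the matrices are $n^{-1}\sum_iw_i\rho_i\eta\,\theta_i^T$ and $n^{-1}\sum_i\tilde w_i\rho_i^Tv\,\theta_i^T$, with norms $\lesssim1$. For $(\xi,\tilde\eta)$, the matrix $n^{-1}\sum_iw_i\tilde w_i\rho_i$ has norm $\lesssim n^{-1/2}|w\circ\tilde w|\prec1$, by \eqref{good} and (R1). For $(v,\eta)$, the squared norm is at most
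\[
\sum_i(v^T\rho_i\eta)^2\lesssim n\sum_c|v\circ E^c\eta|^2,
\]
which is $o(n)$ by the third condition of regularity. \qed

\end{document}
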